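# Nested subtractions and factorization to all powers for coordinate-space amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study massless Feynman diagrams in Minkowski coordinate space as their external points approach the light cone of a hard scattering at fixed angles, $x_I^2\propto\lambda\to0$. Erdoğan and Sterman showed that nested subtractions reproduce the leading singularity in this limit. We construct nested subtractions that are accurate to any prescribed power of $\lambda$, and bound the remainder, at every loop order. The full asymptotic series is a sum of convolutions of soft, jet and hard factors, and no other scaling of the vertices contributes. The only hypothesis on the directions is the absence of one type of singular configuration, which we call a transverse pinch. We prove that this hypothesis holds for all directions when at most one parton is incoming, and for almost all directions when two are incoming. This includes generic $2\to n$ scattering for every $n\ge3$. For coplanar $2\to2$ scattering both the hypothesis and the conclusion fail. The results extend to the on-shell expansion in momentum space, after smearing over energies and virtualities.

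## I. INTRODUCTION

Factorization at fixed angles rests on the statement that soft, collinear and hard configurations account for the behavior of an amplitude. In coordinate space the statement concerns Green functions

$$
G(x_1,\dots,x_N)=\langle0|T\big(\phi_N(x_N)\cdots\phi_1(x_1)\,\mathcal O(0)\big)|0\rangle \tag{1}
$$

in the limit $x_I^2\propto\lambda\to0$. Here $\mathcal O$ is a local operator, or the identity for purely partonic scattering. Erdoğan and Sterman [1], building on the pinch analysis of Ref. [2] and the subtraction method of Collins [3], showed that a sum over nested approximations reproduces the leading singularity of each diagram. Ma [4] established a corresponding forest formula in momentum space. Both results concern the leading power.

Power corrections are computed by the method of regions [5]. Jantzen [6] justified this method under conditions that presuppose a complete list of regions. When the graph polynomials have coefficients of one sign, the list is given by the facets of a Newton polytope [7]. For the wide-angle on-shell expansion these facets are known at all loop orders, and involve only hard, collinear and soft modes [8]. Ma [9] has extended the facet analysis to general virtualities.

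In scattering kinematics, however, the coefficients have both signs, and there are hidden regions that the polytope misses [10]. The recent algorithms of Gardi [11] and of Benedek *et al.* [12] search for them one graph at a time. To our knowledge, no published result limits the scalings that can occur in physical scattering at all loop orders, or bounds the error of a nested subtraction beyond leading power.

We do both in this paper. For every massless diagram $\gamma$, planar or not and with any numerator, we give a nested subtraction whose remainder is of any prescribed order in $\lambda$, Eq. (17). From it we derive the complete asymptotic series in analytic regularization,

$$
\gamma(\lambda)\ \sim\ \sum_\rho\sum_{k=0}^\infty\lambda^{p(\rho)+k}\,\gamma_{\rho,k}. \tag{2}
$$

Here $\rho$ runs over the assignments of vertices to soft, jet and hard subdiagrams, and each $\gamma_{\rho,k}$ is a finite sum of convolutions of factors from these subdiagrams. The hard subdiagram may be disconnected, so independent scatterings of Landshoff type [13] are included. The kinematic range is stated precisely in Sec. II A.

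The proof gives each vertex two auxiliary scales, which measure its distances from the origin and from the nearest jet direction. Every ordering of these scales selects one nested set of regions, so overlapping regions never have to be compared. The main work is to exclude pinches in every limit in which the scales separate, at arbitrary relative rates. This is possible because $y^2$ behaves as a discrete harmonic function on any solution of the Landau equations.

Several ingredients are borrowed. Ordered sectors and multiscale partitions of unity are standard in renormalization theory [14], as is the use of Mellin transforms to extract asymptotic series from sectors [15]. Our transverse pinches are Landau diagrams on three-dimensional de Sitter space. Maldacena, Simmons-Duffin and Zhiboedov [16] excluded such diagrams for two initial and three generic final points, in their study of bulk-point singularities. We use their conserved charges, and their observation that massless particles in two dimensions stream freely, to treat any number of final points.

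Section II constructs the subtractions and proves the remainder bound. Section III derives Eq. (2) and its factorized form, and Sec. IV treats momentum space. The kinematic result is proved in the Appendix.

## II. THE REGULARIZATION OF LIGHT-CONE SINGULARITIES TO ALL POWERS

We first specify the diagrams and kinematics. We then decompose the integration space, define the subtractions, and reduce the remainder bound to a smoothness property. The last subsection proves that property.

### A. Diagrams, regions and transverse pinches

We work in four dimensions with signature $(+---)$. Let $\beta_1,\dots,\beta_N$ be null vectors, no two proportional, past-directed for incoming partons and future-directed for outgoing ones. By *ray* $I$ we mean $\{t\beta_I:t\ge0\}$. Choose null vectors $\bar\beta_I$ with $\beta_I\cdot\bar\beta_I=1$. In the frame of direction $I$ we write $y=y^+\beta_I+y^-\bar\beta_I+y_\perp$, so that $y^2=2y^+y^--|y_\perp|^2$.

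The *fixed points* of a diagram are the origin and

$$
x_I=\beta_I+\lambda\,\xi_I\bar\beta_I,\qquad x_I^2=2\lambda\xi_I . \tag{3}
$$

We take the $\xi_I$ nonzero and of a common sign. Generic values of mixed sign are also allowed, as shown at the end of Sec. II D.

In a massless theory in a covariant gauge, each tensor component of a diagram with $V$ internal vertices is a finite sum of integrals

$$
\gamma=\int\prod_{v=1}^Vd^4y_v\ f,\qquad f=\mathcal P(y,x)\prod_{e=(vw)}\big[-(y_v-y_w)^2+i0\big]^{-\nu_e}. \tag{4}
$$

Here $\mathcal P$ is a homogeneous polynomial, and lines may end on fixed points. We regularize analytically [17], setting $\nu_e=n_e-\varepsilon_e$ with integers $n_e$.

We use one known fact about short distances [18]. For any graph, the product of propagators in Eq. (4), which is a continuous function when all $\operatorname{Re}\nu_e<0$, continues to a distribution in the relative positions of the vertices that is meromorphic in the $\nu_e$, with poles on hyperplanes.

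To define the integral at large distances, we weight each vertex by a smooth cutoff $\theta(y_v/R)$ and keep the $R$-independent term as $R\to\infty$. We check below that this is the limit whenever the limit exists.

A *region* $\rho$ assigns each internal vertex to the hard subdiagram $H$, to a jet $J_I$, or to the soft subdiagram $S$. The origin belongs to $H$ and $x_I$ to $J_I$. No connectivity conditions are imposed. As in Ref. [1], we write $\rho\subset\sigma$ for distinct regions when $H$ and every $H\cup J_I$ are at least as large in $\rho$ as in $\sigma$. A *nesting* is a nonempty, totally ordered set of regions. Define

$$
\ell_e(\rho)=\begin{cases}2&\text{if both ends of }e\text{ are in }H,\\ 1&\text{if one end is in }J_I\text{ and the other in }J_I\cup H,\\ 0&\text{otherwise.}\end{cases} \tag{5}
$$

With $V_H$ and $V_J$ the numbers of internal hard and jet vertices, the scaling power of $\rho$ is

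$$
p(\rho)=4V_H+2V_J-\sum_e\nu_e\,\ell_e(\rho). \tag{6}
$$

Its value at $\varepsilon=0$ is an integer $p_0(\rho)$. The numerator is not counted in $p$, and may cause the first few coefficients in Eq. (2) to vanish.

The obstruction to our results is a *transverse pinch*. This is a finite set of distinct points $z_i$ with $z_i^2=-1$, together with weights $\alpha_{ij}=\alpha_{ji}\ge0$ and $\alpha_{iI}\ge0$, the latter not all zero, such that

$$
\sum_j\alpha_{ij}(z_j-z_i)+\sum_I\alpha_{iI}\beta_I=0,\qquad \alpha_{ij}(z_i-z_j)^2=0,\qquad \alpha_{iI}\,\beta_I\cdot z_i=0. \tag{7}
$$

It describes a classical scattering of jet partons at nonzero impact parameters. We call the directions *regular* if they admit no transverse pinch with at most $V$ points. The Appendix proves the following.

**(i)** The directions are regular for every $V$ if no nontrivial combination of the $\beta_I$ with nonnegative coefficients vanishes. This is always so when at most one parton is incoming.

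**(ii)** With two incoming partons and any number outgoing, the irregular directions lie, for each $V$, in a closed semialgebraic set of positive codimension. Almost all directions are therefore regular at all orders simultaneously.

For $n\ge3$, the directions realized in momentum-conserving $2\to n$ scattering form a set of full dimension, so (ii) covers almost all of them. From now on the directions are assumed regular.

### B. Variables, power counting and sectors

For scales $r\ge s$, define

$$
M_I(r,s)\,\hat y=r\,\hat y^+\beta_I+s\,\hat y^-\bar\beta_I+\sqrt{rs}\ \hat y_\perp . \tag{8}
$$

This is a boost times a dilatation. It multiplies squares by $rs$, has determinant $(rs)^2$, and is independent of $I$ when $r=s$.

Choose disjoint narrow cones $|y^-|+|y_\perp|<\text{const}\cdot y^+$ about the rays. Let $h(y)$ be positive and smooth for $y\neq0$, homogeneous of degree one, and equal to $y^+$ in each cone. Let $\vartheta(t)$ be smooth, equal to 1 for $t\le1$ and to 0 for $t\ge2$. Set $\theta(y)=\vartheta(h(y))$ and $\chi(t)=-t\vartheta'(t)$.

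Next let $\varphi(a,b)$ be smooth and equal to 1 near $(0,0)$, with support so small that $\chi(y^+)\varphi(y^-,|y_\perp|^2)$ is supported inside the cone. Put $\dot\varphi=-(a\partial_a+b\partial_b)\varphi$. We define four types of *cell* by the weights

$$
\begin{aligned}
W_0&=\theta(\hat y), && r=s=\lambda,\\
W_1&=\chi(h(\hat y))-\textstyle\sum_IW_{2I}(\hat y), && r=s>\lambda,\\
W_{2I}&=\chi(\hat y^+)\,\varphi(\hat y^-,|\hat y_\perp|^2), && r>s=\lambda,\\
W_{3I}&=\chi(\hat y^+)\,\dot\varphi(\hat y^-,|\hat y_\perp|^2), && r>s>\lambda,
\end{aligned} \tag{9}
$$

where $y=M_I(r,s)\hat y$. At fixed $y$ we have $r\partial_r\theta(y/r)=\chi(h(y/r))$ and $s\partial_s\varphi=\dot\varphi$. Integrating these relations gives the exact identity

$$
\theta(y/R)=W_0+\int_\lambda^R\frac{dr}r\Big[W_1+\sum_IW_{2I}+\sum_I\int_\lambda^r\frac{ds}s\,W_{3I}\Big]. \tag{10}
$$

The weights are fixed smooth functions of $\hat y$ with compact support. On the supports of $W_{2I}$ and $W_{3I}$ we have $\hat y^+\ge1$. On those of $W_1$ and $W_{3I}$, neither $\hat y$ nor $y$ lies on a ray.

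We insert Eq. (10) at every vertex. A *sector* is a choice of cell type for each vertex, together with an ordering of the integrated scales and the number 1:

$$
m_{-n'}>\dots>m_0=1>\dots>m_n>m_{n+1}=\lambda,\qquad \kappa_j=\frac{m_{j+1}}{m_j},\qquad \prod_{j\ge0}\kappa_j=\lambda. \tag{11}
$$

There are finitely many sectors, and $n\le2V$. The scales are auxiliary variables, so the sharp ordering introduces no discontinuity in the positions.

For each $j$, call $m_k$ large if $k\le j$ and small otherwise. Assign a vertex to $S$ if both its scales are large, to $H$ if both are small, and otherwise to the jet of its cell. We give the origin the scales $(\lambda,\lambda)$, and $x_I$ the scales $(1,\lambda)$. This defines assignments $\rho_j$. Those with $j\ge0$ are regions and form a nesting $\rho_0\subset\dots\subset\rho_n$. For $j<0$ all fixed points count as hard, and Eqs. (5) and (6) are read accordingly.

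In units of the largest scale $m_{-n'}$, the scale $r_v$ is the product of those $\kappa_j$ for which $v$ is hard in $\rho_j$. Likewise $s_v$ is the product of those for which $v$ is not soft. Equation (8) then gives

$$
(y_v-y_w)^2=m_{-n'}^2\prod_j\kappa_j^{\ell_e(\rho_j)}\ q_e(\hat y,\tau),\qquad \tau_j=\sqrt{\kappa_j}, \tag{12}
$$

with $q_e$ a polynomial. In the same units $\mathcal P$ is a polynomial in $\hat y$ and $\tau$. Define

$$
\Psi(\kappa)=\int\prod_vd^4\hat y_v\,W(\hat y_v)\ \mathcal P\prod_e(-q_e+i0)^{-\nu_e}. \tag{13}
$$

Let $\omega=4V+\deg\mathcal P-2\sum_e\nu_e$. Restoring the unit supplies a factor $m_{-n'}^{\omega}=\prod_{j<0}\kappa_j^{-\omega}$, so the sector contributes

$$
\begin{aligned}
\gamma_{\rm sec}&=\int_0^1\prod_{j\ge0}\frac{d\kappa_j}{\kappa_j}\,\kappa_j^{p(\rho_j)}\ \delta\Big(\ln\lambda-\sum_{j\ge0}\ln\kappa_j\Big)\,\Phi(\kappa_0,\dots,\kappa_n),\\
\Phi&=\int_0^1\prod_{j<0}\frac{d\kappa_j}{\kappa_j}\,\kappa_j^{p(\rho_j)-\omega}\ \Psi ,
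\end{aligned} \tag{14}
$$

where the cutoff imposes $\prod_{j<0}\kappa_j>1/R$. These manipulations are elementary when $\operatorname{Re}\nu_e<0$, and extend by analytic continuation.

### C. Approximation operators and nested subtractions

The property on which everything depends is

$$
\Psi\ \text{is smooth in }\kappa\text{ on a neighborhood of }\{\lambda=0\}\text{ in the closed cube }0\le\kappa_j\le1 . \tag{15}
$$

Moreover, $\Psi$ and its derivatives are meromorphic in $\nu$, with only the short-distance poles mentioned above. We prove this in Sec. II D, and first draw the consequences.

By Eq. (15), we may drop the cutoff in $\Phi$ and define the integrals by analytic continuation, through Taylor expansion at $\kappa_j=0$. For $j<0$ some vertex is not hard, so $p(\rho_j)-\omega$ depends on $\varepsilon$, and the continuation exists for generic $\varepsilon$. This is the $R$-independent term. Indeed, applying $u\int_1^\infty dR\,R^{-u-1}$ to the cut-off diagram removes the cutoff and adds $u$ to each of these exponents. If the diagram has a limit as $R\to\infty$, this transform tends to that limit as $u\to0^+$.

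By compactness, $\Phi$ is smooth for $\lambda\le2\lambda_0$, with some $\lambda_0>0$. We multiply it by a smooth function of $\lambda$ that equals 1 below $\lambda_0$ and vanishes above $2\lambda_0<1$. It is then smooth on the whole cube, and unchanged for $\lambda\le\lambda_0$.

Fix an integer $K$. In a sector with $\rho=\rho_j$ for some $j\ge0$, let $t_\rho$ replace $\Phi$ by its Taylor polynomial in $\kappa_j$, keeping the powers $\kappa_j^k$ with $p_0(\rho)+k<K$. In all other sectors let $t_\rho$ give zero.

At fixed $\hat y$, the variable $\kappa_j$ scales the hard vertices of $\rho$ as $\kappa_j(1,1,1)$, and its jet vertices as $(1,\kappa_j,\kappa_j^{1/2})$. Thus $t_\rho$ is the expansion of the integrand in the normal variables of Ref. [1], carried to higher order and weighted by the cells.

The subtracted diagram is

$$
R_K\gamma=\gamma+\sum_{\text{nestings }\mathcal N}\ \prod_{\rho\in\mathcal N}(-t_\rho)\,\gamma . \tag{16}
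$$

Our main estimate is that, for every diagram, every $K$ and all sufficiently small $\lambda$,

$$
\boxed{\ |R_K\gamma|\le C\,\lambda^{K-\delta}\,|\ln\lambda|^{2V},\qquad \delta=2\sum_e|\varepsilon_e|\ } \tag{17}
$$

with $C$ locally uniform in $\varepsilon$ away from the poles.

To derive it, note that within one sector Eq. (16) replaces $\Phi$ by $\prod_{j\ge0}(1-t_{\rho_j})\Phi$. Taylor's formula bounds this function by $C\prod_j\kappa_j^{\max(0,K-p_0(\rho_j))}$. Since $|p-p_0|\le\delta$, the integrand of $\gamma_{\rm sec}$ is bounded by $C\prod_j\kappa_j^{K-\delta}=C\lambda^{K-\delta}$. The remaining logarithmic measure has volume $|\ln\lambda|^n/n!$, which gives Eq. (17).

### D. Proof of smoothness

It suffices to prove smoothness in the $\tau_j$, allowing both signs of those that vanish. The change $\tau_j\to-\tau_j$ is undone by reversing $\hat y_\perp$ at the jet vertices of $\rho_j$, and this leaves the weights unchanged. Thus $\Psi$ is even in each $\tau_j$, and a smooth even function of $\tau_j$ is a smooth function of $\kappa_j$.

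By a partition of unity, we may work near one point $(\kappa^*,\hat y^*)$, with $\lambda=0$ and $\hat y^*$ in the support of the weights.

#### 1. Reduction to Landau equations

For two scales, write $a\asymp b$ if their ratio is finite and nonzero at $\kappa^*$, and $a\ll b$ if $a/b$ vanishes there. We write $a\lesssim b$ if either holds. A vertex is *wide-angle* if $s\asymp r$, and *collinear to* $I$ if $s\ll r$ in a cell of direction $I$. It is *inner* if $s\asymp\lambda$ and *outer* otherwise.

Two vertices are in the same *class* if their $r$'s are comparable, their $s$'s are comparable and, when they are collinear, their directions agree. For each class choose reference scales $(r,s)$, with $r=s$ for a wide-angle class, $s=\lambda$ for an inner class, and $r=1$ for the class of $x_I$. Set $y_v=M_I(r,s)z_v$.

Near $\kappa^*$, the map $\hat y_v\mapsto z_v$ is linear, invertible and smooth in $\tau$. The fixed points lie in distinct inner classes, at $z=0$ and $z=\beta_I+\xi_I\bar\beta_I$. We call the class of the origin the hard class. The supports of the weights imply:

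- A collinear vertex has $z^+>0$.
- An outer wide-angle vertex lies on no ray, and an outer vertex collinear to $I$ does not lie on ray $I$. In particular, $z\ne0$ at an outer vertex.

A *cluster* is a maximal set of vertices in one class whose $z$'s coincide at $\hat y^*$. Up to smooth nonvanishing factors, the lines inside clusters give a distribution $T$ in the relative positions within clusters. It is independent of $\tau$ and meromorphic in $\nu$. Lines with $q_e\ne0$ are smooth. We call the remaining lines *null*.

Suppose there is a displacement $z\to z+t\,d$ that moves each cluster rigidly, leaves clusters containing fixed points in place, and has $\partial_t(-q_e)>0$ on every null line. Take $t$ as one of the integration variables. Then $T$ does not depend on $t$.

For small $\operatorname{Im}t>0$, each null line has $\operatorname{Im}(-q_e)\ge c\operatorname{Im}t$ with $c>0$. The product of the null lines is therefore the boundary value of an analytic function of $t$, and its derivatives in all the other variables are bounded by powers of $1/\operatorname{Im}t$. Such bounds imply that the boundary value and each of these derivatives exist as distributions in $t$, uniformly in the other variables [19].

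The integral over $t$ is thus smooth in $\tau$ and in the remaining positions, and entire in $\nu$. Pairing it with $T$ proves Eq. (15) locally. If there are no null lines, no displacement is needed.

By Gordan's theorem of the alternative, such a displacement exists unless there are $\alpha_e\ge0$ on the null lines, not all zero, with

$$
\sum_e\alpha_e\frac{\partial q_e}{\partial z_v}=0\qquad\text{at every free }v. \tag{18}
$$

From here on a "vertex" is a cluster, and it is *free* if it contains no fixed point. We call a line *active* if $\alpha_e>0$, and call $-\frac12\alpha_e\,\partial q_e/\partial z_v$ its *force* on $v$. We must show that no line is active.

#### 2. The limiting denominators

Label the ends of a line so that $r_w\lesssim r_v$, and so that $s_w\lesssim s_v$ if $r_w\asymp r_v$. At $\kappa^*$, up to a positive factor, $q_e$ has one of three forms, with $c\ge0$:

$$
\text{(a)}\ \ (z_v-z_w)^2,\qquad \text{(b)}\ \ (z_v-c\,z_w^+\beta_J)^2,\qquad \text{(c)}\ \ c\,z_v^2-2z_v^+\zeta_w . \tag{19}
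$$

Form (a) holds within a class.

Form (b) holds between classes if $v$ is wide-angle, or if both ends are collinear to the same direction with $r_w\asymp r_v$. In these cases $s_w\ll s_v$. The only component of $y_w$ that can survive is the one along its own direction $J$, and it survives only if $r_w\asymp r_v$.

In all other cases $v$ is collinear to some $I$, and form (c) holds. There are two possibilities:

- If $w$ is collinear to $J\ne I$, then $\beta_I\cdot y_w$ has size $a_w=r_w$, and $\zeta_w=z_w^+\beta_I\cdot\beta_J\ne0$.
- Otherwise $r_w\ll r_v$, the size is $a_w=s_w$, and $\zeta_w=\beta_I\cdot z_w$.

In both, the line is normalized by $r_v\max(s_v,a_w)$. The terms $y_w^2$, $y_v^-\,\bar\beta_I\cdot y_w$ and $y_{v\perp}\cdot y_w$ are negligible on this scale, which leaves $y_v^2-2y_v^+\beta_I\cdot y_w$. We have $c>0$ if $a_w\asymp s_v$ and $c=0$ if $a_w\gg s_v$. If $a_w\ll s_v$ only $z_v^2$ remains, and we count the line as form (b) with $c=0$.

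We say that $v$ *controls* a line of form (b), or of form (c) with $c>0$. In that case $s_w\lesssim s_v$ and $r_ws_w\ll r_vs_v$.

A null line of form (c) with $c=0$ has $\beta_I\cdot z_w=0$. It exerts no force on $v$. On $w$, which is outer and is either wide-angle or collinear to $I$, it exerts a force along $+\beta_I$. We call such a force a *leg*.

#### 3. Outer vertices

We claim that no active line exerts a nonzero force on an outer vertex. Take the outer classes in order of decreasing $rs$, and assume the claim for all earlier ones.

A controlled null line always exerts a nonzero force on its controlling vertex. For form (b) this is because $z_v$ is off ray $J$, and for form (c) because $z_v^+>0$. By the inductive assumption, no vertex of an earlier class controls an active line.

The forces on a vertex $v$ of the present class therefore come from lines of form (a), from lines that $v$ controls, and from legs. On these null lines, $z_v\cdot\partial q_e/\partial z_v$ equals, respectively, $z_v^2-z_w^2$, a positive multiple of $z_v^2$, and zero. Contracting Eq. (18) with $z_v$ gives

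$$
\sum_{e=(vw)\ \text{of form (a)}}\alpha_e\,(z_v^2-z_w^2)+b_v\,z_v^2=0, \tag{20}
$$

where $b_v\ge0$, and $b_v>0$ exactly when $v$ controls an active line. Outer vertices are free, so we may multiply by $z_v^2$ and sum over the class:

$$
\sum_{\text{form (a)}}\alpha_e\,(z_v^2-z_w^2)^2+\sum_vb_v\,(z_v^2)^2=0 . \tag{21}
$$

Divide the class into components connected by active lines of form (a). By Eq. (21), $z^2$ is constant on each component, and vanishes if any member controls an active line.

Suppose first that $z^2\ne0$ on a component, so that only legs and lines of form (a) act on it. If there is a leg, then $\beta_I\cdot z=0$ forces $z^2<0$. After rescaling, the component is a transverse pinch, which is excluded. If there is no leg, the point of largest Euclidean norm cannot be a weighted average of its neighbors. The component is then a single vertex with no forces.

Suppose next that $z^2=0$. Two null vectors with null difference are proportional, so the component lies on a line through the origin, $z_v=t_vk$ with $k^2=0$ and $t_v\ne0$. The forces are as follows:

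- A controlled line of form (c) has $\zeta_w=0$, and its force is along $-z_v$.
- A controlled line of form (b) has force along $-z_v+c\,z_w^+\beta_J$, with $c\,\beta_J\cdot z_v=0$. This is a force along $-z_v$ plus, possibly, a leg.
- A leg $+\beta_J$ requires $z_v\propto\beta_J$. The coefficient is negative because $z_v$ is off ray $J$, so the leg is also along $-z_v$.

At the vertex with largest $|t_v|$, the lines of form (a) point along $-z_v$ as well. These forces cannot balance, so there are none, and the component is again a single vertex. This proves the claim.

#### 4. Inner vertices

The lines that can still be active have both ends inner. They are of form (a), or of form (c) with $c>0$ and $\zeta_w=\beta_I\cdot z_w$. In the latter case $w$ is hard, or is collinear to $I$ with $r_w\ll r_v$. For a collinear vertex define

$$
P_v=\sum_e\alpha_e\frac{\partial q_e}{\partial z_v^-}, \tag{22}
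$$

and write $P_I$ for its value at $x_I$. It vanishes at free vertices.

Suppose an active line touches a vertex collinear to $I$. Among the vertices so touched, take the class with largest $r$, and in it the set $E$ of those with largest $z^+$. For $v\in E$, every term of $P_v$ is nonnegative: form (a) gives $2\alpha_e(z_v^+-z_w^+)$, and form (c) gives $2\alpha_ec\,z_v^+>0$.

If $P_v$ vanished throughout $E$, all active lines at $E$ would be of form (a), with $z_w^+=z_v^+$. Being null, they would also have $z_{w\perp}=z_{v\perp}$. A connected component of $E$ would then consist of at least two points on a line parallel to $\bar\beta_I$. One of its two extreme points is free, and could not be in equilibrium. Hence $x_I\in E$ and $P_I>0$.

Now scale $(z^+,z^-,z_\perp)\to(z^+,\eta z^-,\eta^{1/2}z_\perp)$ at all collinear inner vertices, and $z\to\eta z$ in the hard class. Every active $q_e$ is homogeneous under this scaling, so it remains zero. Differentiating $\sum_e\alpha_eq_e$ at $\eta=1$ and using Eq. (18) leaves only the fixed points:

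$$
\sum_I\xi_IP_I=0 . \tag{23}
$$

The $\xi_I$ have a common sign and $P_I\ge0$, so every $P_I$ vanishes. No active line therefore touches a collinear vertex.

Any remaining active lines lie in the hard class, whose only fixed point is $z=0$. The touched vertex of largest Euclidean norm is free and cannot be in equilibrium. Thus no line is active, which proves Eqs. (15) and (17).

The sign of the $\xi_I$ entered only through Eq. (23). For mixed signs, the inner Landau equations define finitely many semialgebraic sets. If they had solutions for an open set of $\xi$, the argument leading to Eq. (A1) below would give $\sum_IP_I\,\delta\xi_I=0$ for all $\delta\xi$, and the same contradiction. The results therefore also hold for all $\xi$ outside a closed set of measure zero.

## III. FACTORIZATION AT EVERY POWER

We now remove the cells from the final formulas, and identify each coefficient as the integral of an expanded integrand over its whole domain.

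### A. The sum over regions

To separate the regions, join each internal vertex to the origin by an auxiliary line with $n_e=0$ and its own regulator. The new diagram is again of the form (4), and reduces to the old one when these regulators vanish. An auxiliary line has $\ell_e=2$, 1 or 0 according as its vertex is hard, jet or soft. For generic $\varepsilon$, distinct nested regions then have $p(\rho)-p(\sigma)\notin\mathbb Z$.

The Mellin transform of a sector is

$$
\int_0^1d\lambda\,\lambda^{-u-1}\gamma_{\rm sec}=\int_0^1\prod_{j\ge0}d\kappa_j\,\kappa_j^{p(\rho_j)-u-1}\,\Phi . \tag{24}
$$

Since $\Phi$ is smooth, this continues meromorphically, with simple poles at $u=p(\rho_j)+k$ for $k=0,1,\dots$.

It also decreases faster than any power in vertical strips. To see this, recall that $\Phi$ vanishes near $\kappa=(1,\dots,1)$. It is thus a sum of pieces, each vanishing near one face $\kappa_i=1$, and in each piece we may integrate by parts in $\kappa_i$ repeatedly.

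Shifting the inversion contour gives the asymptotic series (2), with

$$
\gamma_{\rho,k}=\sum_{\text{sectors with }\rho_j=\rho}\ \int_0^1\prod_{i\ge0,\ i\ne j}d\kappa_i\,\kappa_i^{p(\rho_i)-p(\rho)-k-1}\ \frac1{k!}\frac{\partial^k\Phi}{\partial\kappa_j^k}\bigg|_{\kappa_j=0}, \tag{25}
$$

where the integrals are analytically continued.

To interpret this expression, put $y_v=Y_v$ for soft vertices, $y_v=M_I(1,\lambda)Y_v$ for those in $J_I$, and $y_v=\lambda Y_v$ for hard ones. Expand at fixed $Y$:

$$
\prod_vd^4y_v\ f\ \sim\ \prod_vd^4Y_v\sum_{k=0,\frac12,1,\dots}\lambda^{p(\rho)+k}f_{\rho,k}(Y). \tag{26}
$$

The half-integer terms are odd under reversal of all the jet components $Y_\perp$, and integrate to zero.

In a sector with $\rho_j=\rho$, the variables $\kappa_{i\ne j}$ parametrize the large scales, now in $(0,\infty)$, and the small scales divided by $\lambda$, now in $[1,\infty)$. They determine the map from $\hat y$ to $Y$ without reference to $\lambda$, while $\kappa_j=\lambda/\prod_{i\ge0,\,i\ne j}\kappa_i$. Expanding in $\kappa_j$ is therefore the expansion (26). Differentiation under the $\hat y$ integral is legitimate for sufficiently negative $\operatorname{Re}\nu_e$, and the result extends by continuation.

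Thus Eq. (25) integrates $f_{\rho,k}$ against all the cell weights compatible with $\rho$. By the relations used for Eq. (10), these weights sum to 1 at a hard vertex and, away from the rays, at a soft vertex. At a jet vertex they sum to $\int_0^\infty(dr/r)\,\chi(Y^+/r)$, which is 1 for $Y^+>0$ and 0 otherwise. We conclude that

$$
\gamma_{\rho,k}=\int_{Y^+>0\ \text{in the jets}}\ \prod_vd^4Y_v\ f_{\rho,k}(Y). \tag{27}
$$

The integral has its usual meaning in analytic regularization: the domain is divided into sectors, and each is continued separately. No overlap terms remain.

As an illustration, take one vertex joined to $0$, $x_1$ and $x_2$. The regions $S$, $J_1$, $J_2$ and $H$ have powers $0$, $2-\nu_0-\nu_1$, $2-\nu_0-\nu_2$ and $4-2\nu_0-\nu_1-\nu_2$. These are the four familiar exponents of the one-loop triangle.

### B. Soft, jet and hard factors

Lines within $S$, within one jet, or within $H$ are exactly homogeneous in Eq. (26). For the other lines, the leading denominators are

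$$
\begin{array}{ll}
v\in S,\ w\in J_I:\ \ (Y_v-Y_w^+\beta_I)^2,\qquad & v\in J_I,\ w\in J_L:\ \ -2Y_v^+Y_w^+\,\beta_I\cdot\beta_L,\\[2pt]
v\in S,\ w\in H:\ \ Y_v^2, & v\in J_I,\ w\in H:\ \ Y_v^2-2Y_v^+\,\beta_I\cdot Y_w .
\end{array} \tag{28}
$$

The first and last are the denominators of the soft-collinear and hard-collinear approximations of Refs. [1, 2].

Each higher order raises the powers of these same denominators by integers, and multiplies by a polynomial in the $Y$'s. A polynomial is a finite sum of products of monomials in the soft, jet and hard variables. We assign the first three types of line in Eq. (28) to the soft factor and the last to the jet, and find

$$
\gamma_{\rho,k}=\sum_a\int\prod_vd^4Y_v\ \ S_a\big(Y_S;\{Y_J^+\}\big)\ \prod_IJ_{I,a}\big(Y_{J_I};\{\beta_I\cdot Y_H\}\big)\ H_a(Y_H), \tag{29}
$$

with a finite sum over $a$. At every power, the soft factor depends on only one coordinate of each jet vertex, and a jet on only one coordinate of each hard vertex. The variable $\xi_I$ appears only in jet $I$.

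### C. Renormalized diagrams

The auxiliary lines are not needed for Eq. (17), or for the existence of the series. Without them, poles of Eq. (24) may coincide, and the terms take the form $c(\varepsilon)\lambda^{p(\rho)+k}\ln^m\lambda$. Near $\varepsilon=0$, each $c$ is a holomorphic function divided by a product of linear forms.

Speer's analytic renormalization [17] averages the regulated diagram over small tori $|\varepsilon_e|=\text{const}$, chosen to avoid these poles. Our estimates are uniform on the tori, so the series may be averaged term by term.

Expand $\lambda^{p-p_0}$ in powers of $(p-p_0)\ln\lambda$. The average over the common phase of the $\varepsilon_e$ removes every power higher than the number of linear forms in the denominator of $c$. Hence

$$
\gamma_{\rm ren}(\lambda)\ \sim\ \sum_{k\ge k_0}\lambda^k\,Q_k(\ln\lambda), \tag{30}
$$

with integer $k$ and polynomials $Q_k$. No fractional power occurs at any order.

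The hypothesis of regular directions cannot be dropped. Consider a single scalar vertex joined to four external points in $2\to2$ kinematics, with all $\beta_I$ and $\bar\beta_I$ in one three-dimensional subspace. A unit normal to this subspace is a transverse pinch with one point. Feynman parameters $a_I$ give $\gamma\propto\int d^3a\,[\bar x^2-\sum_Ia_Ix_I^2+i0]^{-2}$, where $\bar x=\sum_Ia_Ix_I$ ranges over a tetrahedron containing the origin. The range $\bar x\sim\lambda^{1/2}$ contributes $\lambda^{-1/2}$. This is the known square-root singularity of the box function [16], and it corresponds to the out-of-plane scaling noted in Ref. [1].

## IV. AMPLITUDES IN MOMENTUM SPACE

Consider an amputated diagram whose external momenta $p_I=E_I\beta_I+\lambda\eta_I\bar\beta_I$ leave at internal vertices $y_I$. The momentum-conserving delta function is included unless an operator is inserted at the origin. We smear with smooth, compactly supported test functions of each $E_I>0$ and each $\eta_I$. After the rescaling $y\to y/\lambda$, the smeared diagram is

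$$
\mathcal A(\lambda)=\lambda^{-\omega}\int\prod_vd^4y_v\ f\ \prod_IF_I\Big(\frac{\beta_I\cdot y_I}\lambda\Big)\,G_I(\bar\beta_I\cdot y_I), \tag{31}
$$

defined at large distances as before. The functions $F_I$ and $G_I$ are entire, of exponential type, and rapidly decreasing on the real axis. Because $E_I>0$, the function $F_I$ decays exponentially in the upper half-plane.

Equations (2) and (17) hold for $\lambda^\omega\mathcal A$, for the same regular directions. We need only extend Sec. II D to the new factors.

Write the argument of $F_I$ as $U/\mu$, where $U$ is a polynomial in $\hat y_I$ and $\tau$. If $y_I$ is in a cell of direction $I$, then $\mu=\lambda/s$, and $G_I(r\hat y^+)$ is smooth even as $r\to\infty$, since $\hat y^+\ge1$. In any other cell $\mu=\lambda/r$, and the argument of $G_I$ is $\lambda U'/\mu$ with $U'$ a polynomial. In both cases $\mu$ is a product of $\kappa$'s. There are three possibilities at $(\kappa^*,\hat y^*)$.

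- If $\mu\ne0$, the product $F_IG_I$ is smooth.
- If $\mu=0$ and $U\ne0$, it is smooth and vanishes to all orders in $\mu$, by the decay of $F_I$.
- If $\mu=0$ and $U=0$, the vertex is outer, is wide-angle or collinear to $I$, and has $\beta_I\cdot z=0$. We then also require $\partial_tU>0$ of the displacement.

In the last case, for $\operatorname{Im}t>0$ the decay of $F_I$ dominates any growth of $G_I(\lambda U'/\mu)$, because $\lambda$ is small. Every derivative is bounded by $C\mu^{-k}e^{-c\operatorname{Im}t/\mu}\le C'\mu^m(\operatorname{Im}t)^{-k-m}$, for some $k$ and all $m$. The argument of Sec. II D 1 therefore applies, and the result again vanishes to all orders in $\mu$.

In Eq. (18), the extra requirement adds a force $+\beta_I$ at an outer vertex with $\beta_I\cdot z=0$. This is a leg, and Sec. II D 3 already allows legs. In Sec. II D 4 there are now no points $x_I$, so an active line at a collinear vertex is immediately contradictory. Equation (15) follows.

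Because $\Psi$ vanishes to all orders at $\mu=0$, only regions with $y_I\in H\cup J_I$ contribute. Before rescaling, hard, jet and soft vertices lie at distances $1$, $(\lambda^{-1},1,\lambda^{-1/2})$ and $\lambda^{-1}$. These are conjugate to the hard, collinear and soft momenta of Ref. [8]. The three modes thus exhaust the smeared on-shell expansion at every loop order and every power, whether or not a contribution is visible as a facet of the Newton polytope.

## V. CONCLUSIONS

We have extended the nested subtractions of Ref. [1] from the leading singularity to every power of $x_I^2$, with the remainder bound (17). Each coefficient of the resulting series is a finite sum of soft, jet and hard convolutions. The proof holds directly in Minkowski space at every loop order. It covers all directions with at most one incoming parton, and almost all directions with two.

The results have four limitations. Purely partonic $2\to2$ scattering is always coplanar, so it is excluded, and Eq. (30) is false there. With three or more partons on each side, regularity must be checked case by case unless criterion (i) applies. The momentum-space statement is proved only after smearing. Finally, Eq. (29) holds diagram by diagram, with a regulator that does not preserve gauge invariance. We have not treated Wilson lines, or used Ward identities to assemble the subleading terms into gauge-invariant operators.

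## APPENDIX: ABSENCE OF TRANSVERSE PINCHES

Summing the first equation of (7) over $i$ gives $\sum_{i,I}\alpha_{iI}\beta_I=0$, which proves criterion (i). A nonzero nonnegative combination of outgoing vectors is either parallel to one of them or timelike. No such relation can therefore hold with fewer than two incoming partons.

For (ii), let $\beta_1$ and $\beta_2$ be incoming. The solutions $(\beta,z,\alpha)$ of Eq. (7) with at most $V$ points form a finite union of smooth semialgebraic manifolds, on each of which the set of nonzero weights is constant. Their projection to the space of directions is semialgebraic. Either it has interior points, or its closure has positive codimension [20].

Suppose it has interior points. By Sard's theorem, there is a solution at which the projection is a submersion and every four of the $\beta_I$ are linearly independent. We will derive a contradiction. We call the nonzero terms of the first equation in (7) forces, and discard points with no force.

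Every variation $\delta\beta$ with $\beta_I\cdot\delta\beta_I=0$ lifts to a variation of the solution. Contract the first equation of (7) with $\delta z_i$, sum over $i$, and use the variations of the other two equations. This gives $\sum_{i,I}\alpha_{iI}\,z_i\cdot\delta\beta_I=0$, and hence

$$
\sum_i\alpha_{iI}\,z_i\ \propto\ \beta_I\qquad\text{for each }I. \tag{A1}
$$

Define

$$
A(z)=-\beta_1\cdot z,\qquad B(z)=-\beta_2\cdot z,\qquad \Omega(z,z')=A(z)B(z')-B(z)A(z'). \tag{A2}
$$

Both $A$ and $B$ are nondecreasing along future-directed lines. The form $\Omega$ measures the boost charge along the beam axis.

Every point has both past- and future-directed forces. We claim that a point with $B<0$ has $A=0$, and that all its forces are parallel to $\beta_1$. Proceed by induction in time. Each past-directed force is a leg $\beta_1$, or a line to an earlier point with $B<0$. It is therefore parallel to $\beta_1$, and implies $A=0$. The future-directed forces then sum to a null vector, so each is parallel to it. The same holds with the two beams exchanged.

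It follows that $\Omega$ vanishes on every line with an end outside the quadrant $A,B\ge0$, and that outgoing legs attach only inside this quadrant. We also have $\Omega(z_i,\beta_I)=0$ on incoming legs.

Now regard the points $i$ and the directions $I$ as the nodes of a network. Let a current $\alpha_{ij}\Omega(z_i,z_j)$ flow from $i$ to $j$, and a current $\alpha_{iI}\Omega(z_i,\beta_I)$ from $i$ to $I$. The current is conserved at each $i$ by Eq. (7), and at each $I$ by Eq. (A1).

A nonzero current flows only between nodes in the quadrant, and always toward strictly larger polar angle in the $(A,B)$ plane. It thus has no cycles, and a conserved current without cycles on a finite network is zero. Hence $\Omega$ vanishes on every line and every leg.

At a point $z$ with $(A,B)\ne(0,0)$, each force $k$ now satisfies

$$
k^2=0,\qquad z\cdot k=0,\qquad \Omega(z,k)=0 . \tag{A3}
$$

For lines, the second relation follows from $z_i^2=z_j^2$. The two linear conditions are independent, because $\Omega(z,\cdot)$ is nonzero and annihilates $z$, whereas $z^2=-1$. They define a plane, which contains at most two null directions. The forces along each direction must balance separately. Any line or leg that reaches such a point therefore continues straight through it, as in the two-dimensional argument of Ref. [16].

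There is an incoming leg, since $\sum_{i,I}\alpha_{iI}\beta_I=0$. Follow it into the future. It cannot leave as an outgoing leg, because no two directions are proportional. It must reach a point $z_0$ with $A=B=0$.

A null line through $z_0$ never returns to $A=B=0$. Every line at $z_0$ thus continues straight until it ends in a leg, and all forces at $z_0$ are positive multiples of the $\beta_I$. Three distinct null directions are linearly independent, so at least four directions take part in the balance at $z_0$. All four are orthogonal to $z_0\ne0$, which contradicts their linear independence. This proves (ii).
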